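\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathfrak w}
\newcommand{\free}{\mathfrak f}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\affh}{\operatorname{Aff_h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Horizontally affine functions in arbitrary step]{Horizontally affine functions on Carnot algebras of arbitrary step}
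\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F18, 53C17, 15A75, 20G05}
\keywords{Carnot algebras; horizontally affine functions; Pfaffians; Schur--Weyl duality.}

\begin{abstract}
Le Donne, Morbidelli and Rigot identified the horizontally affine functions on the free step-2 rank-$n$ Carnot algebra with the exterior algebra of $\R^n$. We treat all higher steps. In step 3 we decompose the space of continuous horizontally affine functions into irreducible $GL_n$-modules, for every $n$. In each step $s\geq4$ we prove that, as $n\to\infty$, its dimension is $2^{(1/2+o(1))n^{\lfloor s/2\rfloor}}$ and the largest degree of its elements is $(s/4+o(1))n^{\lfloor s/2\rfloor}$. Both rates are attained by Pfaffians of iterated areas. Optimal bounds for arbitrary Carnot algebras follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s:intro}

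This paper studies horizontally affine functions on Carnot algebras of step at least 3. For free algebras we determine the space of these functions exactly in step 3, and we find its size to leading order in all higher steps.

Let $\g=\g_1\oplus\dots\oplus\g_s$ be a Carnot algebra of step $s$ and rank $\dim\g_1$, regarded as a group through the Baker--Campbell--Hausdorff formula. A function $f$ on $\g$ is \emph{horizontally affine}, or \emph{h-affine}, if $t\mapsto f(g\cdot tx)$ is affine for all $g\in\g$ and $x\in\g_1$. We write $\affh(\g)$ for the space of continuous real valued h-affine functions. Degrees of polynomials on $\g$ refer to the Carnot dilations, and $\free_{n,s}$ is the free Carnot algebra of step $s$ on $V=\R^n$.

Le Donne, Morbidelli and Rigot introduced these functions and described them in step 2, where continuity is automatic. By \cite[Theorem 1.1]{LMR}, $\affh(\free_{n,2})$ is spanned by the coefficients of the forms $\omega^k$ and $\theta\wedge\omega^k$, where $(\theta,\omega)\in V\oplus\Lambda^2V$. It is thus a copy of the exterior algebra, of dimension $2^n$ and largest degree $n$. In arbitrary step, Antonelli and Le Donne \cite{AL} proved that $\affh(\g)$ is a finite dimensional space of polynomials. We denote the largest degree of its elements by $d(\g)$. To our knowledge, neither the structure of $\affh(\free_{n,s})$ for general $n$ nor its order of growth in $n$ has been determined for any $s\geq3$.

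Consider first step 3. We write $S_\lambda$ for the Schur functor of a Young diagram $\lambda$, so that $S_\lambda V=0$ when $\lambda$ has more than $n$ rows.

\begin{theorem}\label{t:three}
For $n\geq2$, the $GL(V)$-module $\affh(\free_{n,3})$ is the direct sum of one copy of $S_\lambda V^*$, consisting of functions of degree $|\lambda|$, for each of the following diagrams:
\begin{enumerate}
\item[(i)] $(1^k)$, with $k\geq0$;
\item[(ii)] $(m+1,1^{2m-1+k})$, with $m\geq1$ and $k\geq0$;
\item[(iii)] $(2,2,1^k)$ and $(2,2,2,1^k)$, with $k\geq0$.
\end{enumerate}
In particular, $d(\free_{n,3})=n+\max\{3,\lfloor n/2\rfloor\}$ for $n\geq3$.
\end{theorem}

Family (i) is the exterior algebra of \cite{LMR}. Family (ii) is given by the explicit formula \eqref{e:hooks}, and family (iii) is obtained from a character computation. For $n=2,3,4,5$ the dimension is $7$, $29$, $125$, $511$.

From step 4 on, the growth is governed by the exterior algebra of a larger space. For $s\geq4$ we set
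\begin{equation}\label{e:Q}
r:=\lfloor s/2\rfloor,\qquad Q:=V^{\otimes(r-2)}\otimes\Lambda^2V,\qquad D:=\dim Q=\tfrac12n^{r-1}(n-1).
\end{equation}

\begin{theorem}\label{t:main}
For every $s\geq4$ we have, as $n\to\infty$,
\[
\log_2\dim\affh(\free_{n,s})=\Big(\frac12+o(1)\Big)n^{\lfloor s/2\rfloor}
\quad\text{and}\quad
d(\free_{n,s})=\Big(\frac s4+o(1)\Big)n^{\lfloor s/2\rfloor}.
\]
In particular, $\dim\affh(\free_{n,s})=(\dim\Lambda^*Q)^{1+o(1)}$.
\end{theorem}

For comparison, the dimension of $\free_{n,s}$ has order $n^s$. Theorem \ref{t:main} is an asymptotic statement: we do not obtain an exact decomposition when $s\geq4$.

We now outline its proof. The lower bounds come from an h-affine map $\beta:\free_{n,s}\to Q$ of degree $r$. The signed areas of $\beta$ form a skew matrix whose Pfaffians are h-affine, and we show that enough of these are linearly independent. The construction combines the functions of \cite{LMR} with the fact that signed areas preserve piecewise linear paths, due to Diehl, Lyons, Prei\ss{} and Reizenstein \cite[Section 5.1]{DLPR}. The space $Q$ appears as the span of iterated areas in \cite{DIM,DLPR}.

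For the upper bounds we pass to a commutative algebra dual to $\affh(\free_{n,s})$ and give it a Hilbert norm. A positivity argument, modelled on Bombieri's inequality \cite{BBEM}, shows that its high degree part is generated by large minors. Quadratic relations then show that the rows and columns of these minors can be indexed by a basis of $Q$. They also show that a product of two minors with many common indices is superexponentially small. This allows us to merge the minors into a single exterior power of $Q$.

Passing to quotients gives the following consequence.

\begin{corollary}\label{c:all}
Let $\g$ be a Carnot algebra of rank $n$ and step $s$. If $s=3$ then $d(\g)\leq n+\max\{3,\lfloor n/2\rfloor\}$. If $s\geq4$ then $\log_2\dim\affh(\g)\leq(\frac12+o(1))n^r$ and $d(\g)\leq(\frac s4+o(1))n^r$, where $o(1)$ depends only on $n$ and $s$. The first bound is optimal for $n\geq3$, and so are the constants $\frac12$ and $\frac s4$.
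\end{corollary}

Sublevel sets of h-affine functions are precisely monotone in the sense of Cheeger and Kleiner \cite{CK}, see also \cite{MR}. The functions constructed here therefore give large families of such sets in every step.

Section \ref{s:prelim} sets up the duality and the Pfaffian construction. Theorem \ref{t:three} is proved in Section \ref{s:three}. The lower and upper bounds of Theorem \ref{t:main} are proved in Sections \ref{s:lower} and \ref{s:upper}. Section \ref{s:app} contains the auxiliary facts about polynomials and tensors.

\section{Carnot algebras and horizontally affine functions}\label{s:prelim}

A Carnot algebra of rank $n$ and step $s$ is a graded quotient of $\free_{n,s}$. Composition with the quotient map is injective and preserves degrees and h-affinity. So Corollary \ref{c:all} follows from the two theorems, and from now on $\g=\free_{n,s}$.

We regard the enveloping algebra $U=U(\g)$ as the algebra of left-invariant differential operators. For a word $w=x_1\cdots x_j$ we write $\ad(w)=\ad x_1\cdots\ad x_j$. A \emph{right-normed bracket} is an element $[x_1,\dots,x_j]:=\ad(x_1\cdots x_{j-1})x_j$. We shall use the following case of \cite[Theorems 1.1 and 1.3]{AL}.

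\begin{theorem}[Antonelli--Le Donne]\label{t:AL}
The distributions $f$ on $\g$ such that $x^2f=0$ for all $x\in V$ form a finite dimensional space of polynomials.
\end{theorem}

The pairing $(u,f)\mapsto(uf)(0)$ identifies the polynomials on $\g$ with the graded dual of $U$. The equation $x^2f=0$ says that $f$ annihilates $Ux^2$. Therefore
\begin{equation}\label{e:dual}
\affh(\g)=\M^*,\qquad\text{where }\M:=U\Big/\sum_{x\in V}Ux^2 .
\end{equation}
The graded $\g$-module $\M$ is finite dimensional and functorial in $V$. Its generator $v$, the class of $1$, satisfies $x^2v=0$ and $xyv=-yxv$ for $x,y\in V$.

In degrees $i\leq s$, the algebra $U$ coincides with the tensor algebra of $V$. So a homogeneous polynomial $f$ of degree $i\leq s$ can be defined by prescribing the constants $x_1\cdots x_if$ as an arbitrary multilinear function of $x_1,\dots,x_i\in V$. In particular, let $f,h$ be homogeneous of degrees $i\geq0$, $j\geq1$ with $i+j\leq s$. Then there is a unique homogeneous polynomial $\int f\,dh$ of degree $i+j$ with $x\int f\,dh=f\,xh$ for all $x\in V$. We extend this notation bilinearly.

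\begin{lemma}\label{l:pf}
Let $E$ be a vector space and $\beta:\g\to E$ an h-affine homogeneous polynomial of degree $r\geq1$, with $2r\leq s$. Let $p$ be an affine function of the first layer coordinate, constant if $2r=s$. Set
\[
\alpha:=\int p\,d\beta,\qquad\Omega_p:=\int\alpha\wedge d\beta .
\]
Then the $\Lambda^*E$-valued functions $\Omega_p^k$ and $\beta\wedge\Omega_p^k$ are h-affine for all $k\geq0$.
\end{lemma}

\begin{proof}
Along a line $t\mapsto g\cdot tx$, the derivative $b$ of $\beta$ is constant and the derivative of $\alpha$ is $pb$. Hence the derivative $\alpha\wedge b$ of $\Omega_p$ is constant. The claim follows from $(\alpha\wedge b)^2=0$ and $b\wedge\alpha\wedge b=0$.
\end{proof}

\section{Horizontally affine functions on free step-3 Carnot algebras}\label{s:three}

In this section $s=3$ and we prove Theorem \ref{t:three}. We first show that the listed modules occur, and then that nothing else does. By functoriality, the multiplicity of $S_\lambda V$ in $\M$ is the same for all $n$ with $S_\lambda V\neq0$. We use the contents of boxes and their sum $c(\lambda)$, recalled in Section \ref{s:app}. Set $L:=\g_3\cong S_{(2,1)}V$.

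\begin{lemma}\label{l:occur}
Every diagram listed in Theorem \ref{t:three} occurs in $\M$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:pf} to the first layer coordinate $\beta=\theta:\g\to V$ and to $p+c$, with $p\in V^*$ and $c\in\R$. Expanding in $c$, we find that
\begin{equation}\label{e:hooks}
\theta^\epsilon\wedge\Omega_1^i\wedge\Omega_p^m,\qquad\epsilon\in\{0,1\},\quad i,m\geq0,
\end{equation}
is h-affine. With $k=2i+\epsilon$, this gives an equivariant map $S^mV^*\otimes\Lambda^{2m+k}V^*\to\affh(\g)$. To obtain (i) and (ii), it suffices to check that it does not kill the highest weight vector $(e_1^*)^m\otimes e_1^*\wedge\dots\wedge e_{2m+k}^*$.

Take $p=e_1^*$. From $xyz\,\Omega_p=p(x)\,y\wedge z$ we get, for $a,b\in\ker p$,
\[
[e_1,a,b]\,\Omega_p=2a\wedge b,\qquad[e_1,e_1,b]\,\Omega_p=3e_1\wedge b .
\]
Also $[x,y]\Omega_1=2x\wedge y$. Thus $(\theta,\Omega_1,\Omega_p)$ maps $\g$ onto $V\oplus\Lambda^2V\oplus\Lambda^2V$, and no coefficient of \eqref{e:hooks} vanishes identically.

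For (iii), note that $\M$ is the cokernel of $U\otimes S^2V\to U$, and that $U\cong S(V\oplus\Lambda^2V\oplus L)$. So the multiplicity of $S_\lambda V$ is at least the coefficient of the Schur function $s_\lambda$ in $(1-s_{(2)})\operatorname{ch}U$. Transposing all diagrams turns this series into $1-s_{(1,1)}$ times the character of $\Lambda^*V\otimes S(S^2V)\otimes\Lambda^*L$, see \cite[I.8]{Mac}. In two variables this equals
\[
\frac{(1+x_1^2x_2)(1+x_1x_2^2)}{(1-x_1)(1-x_2)}=\big(1+s_{(2,1)}+s_{(3,3)}\big)\sum_{k\geq0}s_{(k)}.
\]
By Pieri's rule it contains $s_{(k+2,2)}$ and $s_{(k+3,3)}$ for all $k\geq0$. These are the transposes of the diagrams in (iii).
\end{proof}

By \cite[Theorem 1.1]{LMR}, the quotient $\M/L\M$ has dimension $2^n$. It maps onto $\Lambda^*V$, with $V$ acting by exterior multiplication, so it equals this module. Since $L$ is central,
\[
\cC:=\bigoplus_{m\geq0}L^m\M/L^{m+1}\M
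\]
is a quotient algebra of $S(L)\otimes\Lambda^*V$. It is isomorphic to $\M$ as a $GL(V)$-module. Let $\cC_{m,k}$ be the image of $S^mL\otimes\Lambda^kV$.

Put $\sigma(x,y):=[x,x,y]$. Then $\sigma(x,y)v=3x^2yv=-3xyxv$, and
\[
x^2yxv=\sigma(x,y)xv=x\sigma(x,y)v=-3x^2yxv .
\]
So the central element $\sigma(x,y)$ kills $Uxv$, which contains $\sigma(x,u)v$ and $\sigma(u,x)v$. Hence, in $\cC$,
\begin{equation}\label{e:sigma}
\sigma(x,y)\,x=0,\qquad\sigma(x,y)\,\sigma(x,u)=0,\qquad\sigma(x,y)\,\sigma(u,x)=0 .
\end{equation}

\begin{lemma}\label{l:centre}
Set $\mu_m:=(m+1,1^{2m-1})$. Then $\cC_{2,0}$ is a quotient of $S_{\mu_2}V\oplus S_{(2,2,2)}V$, and $\cC_{m,0}$ is a quotient of $S_{\mu_m}V$ for $m\geq3$. For each of these constituents $S_\mu V$, the only diagram that can occur in $S_\mu V\cdot V\subset\cC$ is $(\mu,1)$.
\end{lemma}

\begin{proof}
\emph{The case $m=2$.} The module $S^2L$ is multiplicity free, with diagrams $(4,2)$, $(3,2,1)$, $(3,1,1,1)$, $(2,2,2)$. The first has highest weight vector $\sigma(e_1,e_2)^2$, which vanishes in $\cC$.

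Let $n=3$. Up to a determinant twist, $L=\mathfrak{sl}_3$, with $\sigma(x,y)$ acting as $u\mapsto\det(x,y,u)x$. The components $(3,2,1)$ and $(2,2,2)$ of a product of two matrices are the traceless part and the trace of their anticommutator. The matrices $\sigma(e_1,e_3)=-E_{12}$ and $\sigma(e_2,e_1)=-E_{23}$ have anticommutator $E_{13}$. So the third relation in \eqref{e:sigma} removes $(3,2,1)$. Multiplying the first relation by a matrix $\ell$ with $\operatorname{tr}(\ell\,\sigma(x,y))\neq0$ gives $S_{(2,2,2)}V\cdot V=0$ when $n=3$. So for general $n$ only $(2,2,2,1)$ can occur in this product.

Let $n=4$. Then $S_{\mu_2}V=S^2V\otimes\Lambda^4V$. Embedding $L$ in $V\otimes\Lambda^2V$ by $\sigma(x,y)\mapsto x\otimes x\wedge y$, we see that the $\mu_2$-component of $\sigma(x,y)\sigma(u,w)$ is $\det(x,y,u,w)\,xu$. The modules $S_{\mu_2}V\otimes V$ and $S_{(2,2,2)}V\otimes V$ have no common constituent. So the first relation in \eqref{e:sigma} kills all the tensors $xu\otimes x$, which span $S^2V\otimes V$. Hence $S_{\mu_2}V\cdot V=0$ when $n=4$, and in general only $(\mu_2,1)$ can occur.

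\emph{The case $m\geq3$.} We use a Casimir argument, in the manner of \cite{Ko}. We have $c(2,1)=0$ and $c(\mu_2)=c(2,2,2)=-3$. So on $\cC_{m,0}^*\subset(L^*)^{\otimes m}\subset(V^*)^{\otimes3m}$ the sum of all transpositions equals $-3\binom m2$. Each diagram of $\cC_{m,0}$ therefore arises from a diagram of $\cC_{m-1,0}$ by adding three boxes of total content $-3(m-1)$.

Three boxes added to $(2,2,2)$ have total content $-12$, $-9$, $-5$, $-3$, or at least $0$, never $-6$. If we add three boxes to $\mu_{m-1}$ and put $0,1,2,3$ of them in the first column, the others must have total content $-3(m-1)$, $-(m-1)$, $m$, $3m$ respectively. Only the third case is possible. It gives $\mu_m$, which occurs once in $S_{\mu_{m-1}}V\otimes L$. This proves the claim on $\cC_{m,0}$ by induction, and shows that $S_{(2,2,2)}V\cdot L=0$.

Consequently, an element of $\cC_{m,1}^*$ has diagram $(\mu_2,1)$ with respect to any two factors $L^*$ together with the factor $V^*$. The six transpositions joining $V^*$ to these two factors thus sum to $-4$. So all $3m$ transpositions involving $V^*$ sum to $-2m$. The box added to $\mu_m$ has content $-2m$, which places it in the first column.
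\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
We have $\cC_{0,k}=\Lambda^kV$. The elements of $L\otimes\Lambda^kV$ of degree 3 in $e_1$ are sums of multiples of elements $\sigma(e_1,y)e_1$, so they vanish in $\cC$. By Pieri's rule, only $(2,1^{k+1})$ and, if $k\geq1$, $(2,2,1^{k-1})$ can occur in $\cC_{1,k}$, each at most once.

Let $S_\mu V$ be as in Lemma \ref{l:centre}, let $l$ be the number of rows of $\mu$, and let $a$ be a highest weight vector. For $i\leq l$ the weight of $ae_i$ does not occur in $S_{(\mu,1)}V$, so $ae_i=0$. The $GL(V)$-module $S_\mu V\cdot\Lambda^kV$ is generated by $a\cdot\Lambda^kV$, hence by $ae_{l+1}\cdots e_{l+k}$. This is zero or a highest weight vector of weight $(\mu,1^k)$. Thus $\M$ contains only the listed modules, each at most once. We conclude by Lemma \ref{l:occur} and \eqref{e:dual}.
\end{proof}

\section{Lower bounds on free Carnot algebras of higher step}\label{s:lower}

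Here we prove the lower bounds in Theorem \ref{t:main}, with the notation \eqref{e:Q}. The entries of the matrix $\Omega_p$ need not be independent. We therefore discard a small part of $Q$, in such a way that $\Omega_p$ takes all block diagonal values.

Fix an integer $q\geq r$. Call a subset $I\subset\{1,\dots,q\}^{r+1}$ with $r$ elements \emph{generic} if no two of its elements agree in any coordinate.

\begin{lemma}\label{l:pairs}
The generic sets can be grouped into pairs $\{I,J\}$ such that $I\cap J=\emptyset$ and $I\cup J$ has no generic subset other than $I$ and $J$.
\end{lemma}

\begin{proof}
Write the elements of $I$ as the rows of an array, sorted by their last coordinate. Index the rows and the first $r$ columns by $\mathbb Z/r$. Define $J$ by keeping the last column and setting $J_{i,k}:=I_{k-i,k}$. The map $I\mapsto J$ is an involution on generic sets. Row $i$ of $J$ and row $i'$ of $I$ agree in exactly one of the first $r\geq2$ columns, namely column $i+i'$. So they are distinct, and no generic set contains both.
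\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t:main}]
Among the basis vectors of $V$, choose one vector $y$ and disjoint blocks of $m=\lfloor(n-1)/q^{r+1}\rfloor$ other vectors, indexed by $\{1,\dots,q\}^{r+1}$. For generic $I$, let $Q_I\subset Q$ be spanned by the basis tensors with one factor from each block of $I$. It has dimension $d_0=r!\,m^r/2$. Let $E:=\bigoplus_IQ_I$ and $D':=\dim E$. Then
\begin{equation}\label{e:ratio}
\lim_{n\to\infty}D'/D=\prod_{i<r}(1-i/q)^{r+1}.
\end{equation}
Define $\beta:\g\to E$, of degree $r$, by letting $x_1\cdots x_r\beta$ be the coordinate projection to $E$ of $x_1\otimes\dots\otimes x_{r-2}\otimes x_{r-1}\wedge x_r$. Then $x^2\beta=0$ for all $x\in V$. Apply Lemma \ref{l:pf} with $p=1$ if $s=2r$, and with $p$ the coordinate dual to $y$ if $s=2r+1$. In both cases $\Omega:=\Omega_p$ is homogeneous of degree $s$, so $\Omega(Z)=Z\Omega$ for $Z\in\g_s$.

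Let $\{I,J\}$ be one of the pairs. Let $wa$ and $w'b$ be words with one letter from each block of $I$ and of $J$ respectively. Put $Z=\ad(ww')[a,b]$ if $s=2r$, and $Z=\ad(yww')[a,b]$ if $s=2r+1$. Comparing degrees in each block and using Lemma \ref{l:pairs}, we see that $Z$ kills all components of $\Omega$ except the component $\Omega_{IJ}$ in $Q_I\wedge Q_J$. For this one,
\[
x\Omega_{IJ}=\alpha_I\wedge x\beta_J+\alpha_J\wedge x\beta_I\quad(x\in V),\qquad[a,b]\Omega_{IJ}=2p\,a\beta_I\wedge b\beta_J .
\]
A bracket $Z'$ with letters from both $I$ and $J$ kills $x\Omega_{IJ}$, so $[x,Z']\Omega_{IJ}=xZ'\Omega_{IJ}$. By induction,
\[
\Omega(Z)=2\,(wa\,\beta_I)\wedge(w'b\,\beta_J).
\]
As $\Omega$ is linear on $\g_s$, its image contains $\bigoplus_{\{I,J\}}Q_I\wedge Q_J$.

A point of this space is a list of $D'/2d_0$ arbitrary square matrices of size $d_0$. Up to nonzero constants, the coefficients of the powers of $\Omega$ include all products of one minor from each matrix. These products are linearly independent, and their number is $\binom{2d_0}{d_0}^{D'/2d_0}=2^{(1-o(1))D'}$. Moreover $\Omega^{D'/2}$ is nonzero and has degree $sD'/2$. We conclude by Lemma \ref{l:pf} and \eqref{e:ratio}, letting $n\to\infty$ and then $q\to\infty$.
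\end{proof}

\section{Upper bounds on free Carnot algebras of higher step}\label{s:upper}

Throughout this section $s\geq4$ is fixed. We extend scalars to $\C$ and give $V=\C^n$ its standard Hermitian product. Unless otherwise stated, constants depend only on $s$.

The proof has five steps. We replace $\M$ by a commutative algebra, find quadratic relations in it, solve these relations, turn the solution into norm estimates, and finally count.

\subsection{Reduction to a commutative algebra}

Filter $\M$ by the number of elements of $\g$ applied to $v$. The associated graded space $A$ is a quotient algebra of $S(\g)$, functorial in $V$. It has the same dimension and the same largest Carnot degree as $\M$. By Theorem \ref{t:AL} in rank $s$ and functoriality, there is a constant $k$ such that
\begin{equation}\label{e:nil}
[x_1,\dots,x_j]^k=0\ \text{ in }A\qquad\text{for all }j\leq s\text{ and }x_1,\dots,x_j\in V.
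\end{equation}
Right-normed bracketing defines a map $(V^{\otimes j})^{\otimes N}\to A$. By \eqref{e:nil}, Lemma \ref{l:column} applies to every vector orthogonal to its kernel. Hence
\begin{equation}\label{e:layers}
\g_j^N=0\ \text{ in }A\qquad\text{for }N>Cn^{\lfloor j/2\rfloor}.
\end{equation}
So the subalgebra $A'$ generated by the layers $\g_j$ with $j<2r$ has largest degree $O(n^{r-1})$ and dimension $e^{O(n^{r-1}\log n)}$. Let $B$ be the quotient of $A$ by the ideal generated by these layers, and let $B_N$ be the image of $S^N(\g)$ in $B$. Homogeneous lifts of a basis of $B$ generate $A$ as an $A'$-module. The upper bounds in Theorem \ref{t:main} are therefore reduced to the following statement.

\begin{proposition}\label{p:B}
We have $\max\{N:B_N\neq0\}\leq(\frac12+o(1))D$ and $\log_2\dim B\leq(1+o(1))D$.
\end{proposition}

Set $\cH:=\bigoplus_{j=2r}^sV^{\otimes j}$. We identify $B_N$ with the orthogonal complement of the kernel of the bracketing map $\cH^{\otimes N}\to B_N$, and we call the $N$ factors $\cH$ \emph{sites}. The elements of $B_N$ are symmetric in the sites. We have $B_N\subset B_M\otimes B_{N-M}$, and this inclusion is adjoint to multiplication. In particular $\|ab\|\leq\|a\|\,\|b\|$ for $a\in B_M$ and $b\in B_{N-M}$.

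\subsection{Quadratic relations}

Set
\[
\vartheta_x(a,b):=[x,a,b]+[b,a,x].
\]
By the Jacobi identity,
\begin{equation}\label{e:jacobi}
\vartheta_x(a,b)-\vartheta_x(b,a)=3[x,a,b].
\end{equation}

\begin{proposition}\label{p:rel}
There is a constant $K$ with the following property. Let $V=V_0\oplus W$ with $\dim V_0\leq4s$. Consider the elements
\begin{equation}\label{e:rel}
\ad(w)\big(\vartheta(a,b)\,\vartheta'(c,d)+\vartheta(a,d)\,\vartheta'(c,b)\big)\in S^2(\g).
\end{equation}
Here $a,b,c,d\in W$, the word $w$ has letters in $V_0$ acting by derivations, and each of $\vartheta,\vartheta'$ is the Lie bracket or a map $\vartheta_x$ with $x\in V_0$. Then every product of $K$ such elements vanishes in $A$.
\end{proposition}

\begin{proof}
Let $\w_i$ be the part of $\g$ of degree $i$ in $W$, and let $\overline\M:=\M/\sum_{i\geq3}\w_i\M$. On $\overline\M$, the space $\w_2$ commutes with $\w_1\oplus\w_2$. So $R:=S(\w_2)$ acts on $\overline\M$, and an element of $R$ that kills a $\w_0$-stable subspace also kills the $\g$-module it generates. Write $\langle\cdot\rangle$ for the smallest $\w_0$-stable ideal of $R$ containing all elements of the indicated form, and set
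\[
\mathcal O=\langle[a,b]\rangle,\quad\mathcal T=\langle\vartheta(a,b)\rangle,\quad\cJ_1=\langle\vartheta(a,b)[c,b]\rangle,\quad\cJ=\langle\vartheta(a,b)\vartheta'(c,b)\rangle .
\]
The elements \eqref{e:rel} lie in $\cJ$.

We shall use the following principle. Suppose that the indicated generators $\rho$ of one of these ideals kill a vector $\psi$ in an $R$-module with a compatible action of $\exp\w_0$. Then $(\Ad_g\rho)(g\psi)=0$ for all $g\in\exp\w_0$. If $g\mapsto g\psi$ is a polynomial of bounded degree, Lemma \ref{l:DM} shows that a bounded power of the ideal kills the orbit of $\psi$. The degree is bounded for $\psi=[a,b]$. It is also bounded for $\psi=v$ and $\psi=cv$ with $c\in W$, by Theorem \ref{t:AL} in rank $\dim V_0+1$. Let $K_0$ be an exponent valid in all these cases.

\emph{Step 1: $\cJ_1^{K_0}\overline\M=0$.} We claim that
\begin{equation}\label{e:basic}
\vartheta(a,b)\,bv=0\quad\text{in }\overline\M.
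\end{equation}
For the bracket this follows from $-babv=[a,b]bv=b[a,b]v=2babv$. For $\vartheta_x$, note that for all $u\in V$,
\[
4[u,u,a]\,uv=4u^2auv=-[u,u,u,a]\,v.
\]
Put $u=b+\eps x$ and take the coefficient of $\eps$. Modulo $\w_3\M$ this is \eqref{e:basic}. It follows that $\vartheta(a,b)[c,b]v=2c\,\vartheta(a,b)bv=0$, and the principle applies with $\psi=v$.

\emph{Step 2: $\mathcal T^{2K_0}\overline\M\subset\mathcal O\overline\M$.} We work in the $\g$-module $\overline\M/\mathcal O\overline\M$. There $\vartheta(a,b)cv$ is symmetric in $a,b$ by \eqref{e:jacobi} and skew in $b,c$ by \eqref{e:basic}, so it vanishes. By the principle, $\mathcal T^{K_0}$ kills the submodule $UWv$. Next, $\vartheta(a,b)v\in UWv$, because $cxv=-xcv$. So $\mathcal T^{K_0}$ also kills the quotient by $UWv$.

\emph{Step 3: $\cJ^{K_1}\overline\M=0$ for $K_1=3K_0^2$.} Modulo $\cJ_1$, the product $\vartheta(a,b)\vartheta'(c,d)[e,f]$ is skew in $b,f$ and in $d,f$, hence also in $b,d$. The principle, applied in $R/\cJ_1$ with $\psi=[e,f]$, gives $\cJ^{K_0}\mathcal O\subset\cJ_1$. Since $\cJ\subset\mathcal T$, Step 2 yields $\cJ^{3K_0}\overline\M\subset\cJ_1\overline\M$. Now use Step 1.

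\emph{Step 4: passage to $A$.} Let $\mathcal E_j$ be the sum of the spaces $\w_{i_1}\cdots\w_{i_l}\M$ with all $i_h\geq3$ and $\sum(i_h-2)\geq j$. Lift the elements \eqref{e:rel} to quadratic expressions in $\w_2\subset U$. By Step 3, a product of $K_1$ lifts maps $\M$ to $\mathcal E_1$. Since $[\w_2,\w_i]\subset\w_{i+2}$, it maps $\mathcal E_j$ to $\mathcal E_{j+1}$. So a product $u$ of $K_1j$ lifts satisfies $uv\in\mathcal E_j$, and $uv$ has degree $4K_1j$ in $W$.

Each $z\in\w_1$ is a sum of boundedly many terms $\ad(w)a$, one for each word $w$ of length less than $s$ in a basis of $V_0$. By Theorem \ref{t:AL} in bounded rank, a bounded power of $z$ kills $U(\w_0)v$. Now apply the Poincar\'e--Birkhoff--Witt theorem, with the factors from $\w_0$ on the right, preceded by the symmetrized factors from $\w_1$. It shows that $\M$ is spanned by monomials with at most $C$ factors from $\w_0$ and $\w_1$.

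So $uv$ is a combination of monomials with at most $C+(4K_1j-j)/2$ factors. For $j>2C$ this is less than $2K_1j$, which means that the product vanishes in $A$.
\end{proof}

\subsection{Solving the relations}

We fix a finite set of \emph{species}, each with a length $r$ or $r+1$. A \emph{cluster} of a given species is an ordered list of letters of that length. We take infinitely many clusters of each species, all disjoint, and two further letters $y,y'$. Let $\mathfrak l$ be the free step-$s$ nilpotent Lie algebra on all these letters.

An \emph{expression} in clusters $X_1,\dots,X_{2m}$ is an element of $S^m(\mathfrak l)$ that is linear in each of their letters and involves no other letters except $y,y'$. It is a combination of \emph{monomials}, that is, of products of $m$ right-normed brackets of letters. A monomial is \emph{split} if some cluster meets two of its factors. Since $3r>s$, each factor of a nonzero monomial that is not split contains exactly two clusters.

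Let $\cL(X,X')$ be the space of expressions in two clusters. We write $\cL_\emptyset$ for its part without $y,y'$, and $\cL_y$ for its part containing $y$. The latter is linear in $y$, and is zero unless $s=2r+1$ and both lengths are $r$.

Let $\mathcal P$ be the space of families $t=(t_{XX'})$ of linear forms on the spaces $\cL(X,X')$ that satisfy $t_{X'X}=-t_{XX'}$ and are invariant under species-preserving renamings of clusters. It is finite dimensional. We abbreviate $t_{X_iX_j}$ to $t_{ij}$. To an expression $h$ we attach linearly a polynomial $\hat h$ on $\mathcal P$. It is zero for a split monomial, and
\[
\hat h(t)=\operatorname{sgn}(\pi)\prod_it_{\pi(2i-1)\pi(2i)}(\ell_i)\qquad\text{for }h=\prod_i\ell_i,\quad\ell_i\in\cL(X_{\pi(2i-1)},X_{\pi(2i)}).
\]
Polynomials on $\mathcal P$ are graded by the number of clusters of each species.

\begin{lemma}\label{l:hat}
For fixed $X_1,\dots,X_{2m}$, the map $h\mapsto\hat h$ is onto the corresponding graded piece. Its kernel is spanned by the split monomials and the elements $h+\tau h$, where $\tau$ exchanges two clusters of the same species.
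\end{lemma}

\begin{proof}
Modulo split monomials, the expressions form the direct sum, over all pairings of the clusters, of tensor products of spaces $\cL$. Species-preserving permutations act transitively on the pairings with a given number of pairs of each type. The stabilizer of a pairing is generated by exchanges of two pairs of the same type, which are even, and exchanges within a pair, which are odd. So the quotient by the elements $h+\tau h$ is the stated piece of $S^m(\mathcal P^*)$.
\end{proof}

A \emph{relation} is an expression $\rho$ in four clusters of the form \eqref{e:rel}. Here $a,b,c,d$ are letters taken one from each cluster, which we call \emph{marked}, and all other letters play the role of vectors of $V_0$. We say that $t\in\mathcal P$ is \emph{admissible} if $\hat\rho(t)=0$ for all relations $\rho$. An expression $z$ is \emph{null} if $\hat z$ vanishes at all admissible points.

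For clusters $X_1=w_1a_1$ and $X_2=w_2a_2$ of length $r$, and for $u\in\{\emptyset,y,y'\}$, set
\[
\ell_u^0(X_1,X_2):=\ad(w_1w_2u)[a_1,a_2].
\]
Let $\ell_u(X_1,X_2)$ be its projection onto the expressions that are skew in the last two letters of each cluster and skew under the exchange of $X_1$ and $X_2$. A \emph{reordering} of an expression is obtained by permuting the letters within each cluster.

\begin{proposition}\label{p:null}
The following hold.
\begin{enumerate}
\item[(i)] If $X_1,X_2$ have lengths $r$ and $r+1$, then every element of $\cL(X_1,X_2)$ is null.
\item[(ii)] If $X_1,X_2$ have length $r$ and $u\in\{\emptyset,y\}$, then $\cL_u(X_1,X_2)$ is spanned by null elements and reorderings of $\ell_u$.
\item[(iii)] If $X_1,\dots,X_4$ have length $r$, $u\in\{\emptyset,y\}$ and $u'\in\{\emptyset,y'\}$, then
\[
z_{u,u'}:=\ell_u(X_1,X_2)\,\ell_{u'}(X_3,X_4)+\ell_u(X_1,X_4)\,\ell_{u'}(X_3,X_2)
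\]
is null.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be admissible. Mark an arbitrary letter $a_i$ in each cluster $X_i$. Given $\vartheta$, set
\[
f_{ij}:=\sum_wt_{ij}\big(\ad(w)\vartheta(a_i,a_j)\big)\,w,
\]
summing over the words $w$ for which the argument is an expression in $X_i,X_j$. Define $f'_{ij}$ in the same way from $\vartheta'$. We regard these as elements of the shuffle algebra, which is a polynomial ring on multihomogeneous generators \cite[Theorem 6.1]{Re}. By the Leibniz rule, admissibility says that
\begin{equation}\label{e:rankone}
f_{12}\,f'_{34}=f_{14}\,f'_{32}
\end{equation}
for any four distinct clusters.

When $\vartheta$ is the bracket, let $\omega^\emptyset_{ij}$ be the part of $f_{ij}$ without $y,y'$, and let $\omega^y_{ij}$ be the part containing $y$. Both are symmetric in $i,j$. Taking homogeneous parts in \eqref{e:rankone}, we get
\begin{equation}\label{e:omega}
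\omega^u_{12}\omega^u_{34}=\omega^u_{14}\omega^u_{32}=\omega^u_{13}\omega^u_{24}.
\end{equation}
When $\vartheta=\vartheta_y$ we write $\theta^y_{ij}$ for $f_{ij}$. Its words contain neither $y$ nor $y'$. Until the proof of (iii), we let $X_3,X_4$ be copies of $X_1,X_2$, with the same species and corresponding marks.

(i) We have $\omega^\emptyset_{24}=0$ because $2r+2>s$. So $\omega^\emptyset_{12}=0$ by \eqref{e:omega}. The elements $\ad(w)[a_1,a_2]$, for all choices of marks, span $\cL_\emptyset(X_1,X_2)$, which here is all of $\cL(X_1,X_2)$. Indeed, every bracket involving both clusters vanishes once the two clusters are made to commute. Thus $t_{12}=0$.

(ii) Let $f$ be $\omega^\emptyset$, $\omega^y$ or $\theta^y$. We first show that the coefficient of a word in $f_{12}$ depends only on the orders it induces on the two clusters. Assume $f_{12}\neq0$. Each irreducible factor of $f_{12}$ divides $f_{14}$ or $f_{32}$, so it involves letters of at most one cluster.

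Suppose that $f=\omega^y$ and that an irreducible factor involves letters of $X_1$. By \eqref{e:omega} it divides $\omega^y_{13}\neq0$. Now $\omega^y_{13}$ is invariant under the exchange of $X_1$ and $X_3$, so it is divisible by the product of this factor and its copy. As $\omega^y_{13}$ has degree one in $y$, the factor does not involve $y$. The same holds for $X_2$.

In all cases, $f_{12}$ is thus the shuffle product of an element in the letters of $X_1$, an element in the letters of $X_2$, and possibly $y$. This proves the claim. Given orders on the clusters, with the marked letters last, we write $\bar f_{ij}$ for the corresponding coefficient. These numbers satisfy \eqref{e:omega}, and they satisfy \eqref{e:rankone} for $f,f'\in\{\omega^\emptyset,\theta^y,\theta^{y'}\}$.

Next, take $\vartheta=\vartheta_x$ with $x$ an unmarked letter of $X_2$, and $\vartheta'=\vartheta_{x'}$ with $x'$ its copy in $X_4$. Then $f_{14}=0$, and $f'_{34}$ is a copy of $f_{12}$. So $f_{12}=0$ by \eqref{e:rankone}. Since $\vartheta_x(a_1,a_2)=[x,a_1,a_2]+[a_2,a_1,x]$, the number $\bar\omega^u_{12}=t_{12}(\ell^0_u)$ changes sign when the last two letters of $X_2$ are exchanged. The same holds for $X_1$. Moreover $t_{12}(\ell_u^0(X_2,X_1))=-\bar\omega^u_{12}$. Hence, for all orders on the clusters,
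\begin{equation}\label{e:ell}
t_{12}(\ell_u)=\bar\omega^u_{12}.
\end{equation}
This proves (ii) for $u=\emptyset$.

By \eqref{e:jacobi} we have $\bar\theta^y_{ij}+\bar\theta^y_{ji}=3\bar\omega^y_{ij}$. By renaming, $\bar\theta^y_{13}=\bar\theta^y_{31}$ and $\bar\theta^y_{24}=\bar\theta^y_{42}$. So \eqref{e:omega} and \eqref{e:rankone} give
\[
(\bar\theta^y_{12}+\bar\theta^y_{21})^2=9\,\bar\omega^y_{13}\bar\omega^y_{24}=4\,\bar\theta^y_{13}\bar\theta^y_{24}=4\,\bar\theta^y_{14}\bar\theta^y_{23}=4\,\bar\theta^y_{12}\bar\theta^y_{21}.
\]
Therefore
\begin{equation}\label{e:theta}
\bar\theta^y_{12}=\bar\theta^y_{21}=\tfrac32\,\bar\omega^y_{12}.
\end{equation}
The space $\cL_y$ is spanned by the elements $\ad(w)y$. Modulo the elements $\ad(w)[a_1,a_2]$, letters of different clusters commute. So $\cL_y$ is spanned by these elements together with the reorderings of
\[
\ad(w_1w_2)[a_2,a_1,y]=\ad(w_1w_2)\vartheta_y(a_1,a_2)-\ell_y^0 .
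\]
By \eqref{e:ell} and \eqref{e:theta}, this differs from $\frac12\ell_y$ by a null element. This proves (ii) for $u=y$.

(iii) Apply \eqref{e:rankone} to the numbers $\bar f,\bar f'$ with $f\in\{\omega^\emptyset,\theta^y\}$ and $f'\in\{\omega^\emptyset,\theta^{y'}\}$. By \eqref{e:ell} and \eqref{e:theta}, the result is $\hat z_{u,u'}(t)=0$.
\end{proof}

\subsection{Null expressions have small minors}

From now on we substitute arbitrary unit vectors of $V$ for $y$ and $y'$. All estimates are uniform in this choice.

Substituting vectors for the other letters, an expression $h$ in $X_1,\dots,X_{2m}$ defines a linear map $\bigotimes_iV^{\otimes X_i}\to B_m$. Let $h^*$ be its adjoint. For a monomial whose factors have length at least $2r$, the map $h^*$ projects each site onto a summand of $\cH$, contracts some factors $V$ with $y$ or $y'$, and relabels the others. For the other monomials $h^*=0$. So $\|h^*\|$ is bounded independently of $n$.

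Let $z$ be an expression in $2\nu$ clusters of pairwise different species. We define
\[
z^{[M]}:B_{\nu M}\to\bigotimes_{i=1}^{2\nu}\Lambda^M\big(V^{\otimes X_i}\big)
\]
as $(z^*)^{\otimes M}$ followed, for each $i$, by the antisymmetrizer of the $M$ copies of $V^{\otimes X_i}$. On vectors with more sites, these maps act on the first ones. When $\nu=1$, the symmetry of the sites makes one of the two antisymmetrizers redundant.

\begin{proposition}\label{p:small}
Let $z$ be null and $\eta>0$. There is $\delta=\delta(z,\eta)>0$ such that, if $n^{r-1}\leq\delta M$ and $F\in B_{\nu M}$, then $\|z^{[M]}F\|\leq\eta^M\|F\|$ in each of the following cases:
\begin{enumerate}
\item[(a)] all species have length $r$;
\item[(b)] $z$ does not involve $y,y'$, and the $GL(V)$-isotypic components of $F$ have diagrams with at most $\delta M$ columns.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\rho$ be a relation. Multiply $K$ copies of $\rho$ having different marked letters and the same unmarked letters. By Proposition \ref{p:rel} and functoriality, this product vanishes in $B$ under every substitution. Polarize it in each unmarked cluster letter. We get an expression $\tilde\rho$ in $4K$ clusters with $\tilde\rho^*=0$. One of its terms is the product of $K$ disjoint copies of $\rho$. In every other term, some letter is separated from the marked letter of its cluster, so all monomials are split. Hence the polynomial attached to $\tilde\rho$ is $\hat\rho^K$.

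By the Nullstellensatz, some power $\hat z^m$ lies in the ideal generated by the homogeneous polynomials $\hat\rho^K$. Let $z^m$ denote the product of $m$ disjoint copies of $z$. By Lemma \ref{l:hat}, $z^m$ is a linear combination, independent of $n$, of
\begin{equation}\label{e:kinds}
\text{expressions $h$ with $h^*=0$,}\qquad\text{elements $h+\tau h$,}\qquad\text{split monomials.}
\end{equation}

\emph{Step 2.} Suppose that there are counterexamples with $\|F\|=1$ along a sequence $\delta\to0$. Then $M\to\infty$. Put $G_j:=z^{[j]}F$. For a suitable $C=C(z)$, the numbers $C^{-j}\|G_j\|$ decrease from $1$ to at least $(\eta/C)^M$. Hence there is $j\in[M/4,M/2]$ with $\|G_j\|\leq C'\|G_{j+m}\|$, where $C'$ does not depend on $\delta$. For an expression $h$ in the clusters of $z^m$, set
\[
\Phi(h):=\langle G_{j+m},h^*G_j\rangle\big/\|G_{j+m}\|^2,
\]
where $h^*$ acts on the first $\nu m$ of the remaining sites of $G_j$.

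The vector $G_{j+m}$ is an orthogonal projection of $(z^m)^*G_j$, so $\Phi(z^m)=1$. It is skew in the clusters of each species, so $\Phi$ vanishes on the first two kinds of elements in \eqref{e:kinds}. We reach a contradiction by showing that $\Phi(h)\to0$ for each split monomial $h$.

\emph{Step 3.} We may assume that all factors of $h$ have length at least $2r$. We may also assume that the first factor contains a nonempty proper part $X'$ of a cluster $X=X'\sqcup X''$. Number the remaining sites of $G_j$ starting from 1.

Let $\Pi_1$ be the following orthogonal projection. It projects the sites meeting $X$ onto the summands of $\cH$ prescribed by $h$. It then antisymmetrizes the copy of $V^{\otimes X}$ spread over these sites with the $j$ copies of the same species already present in $G_j$. The skew symmetry of $G_{j+m}$ gives
\[
|\Phi(h)|\leq\|\Pi_1G_j\|/\|G_{j+m}\|\leq C'\,\|\Pi_1G_j\|/\|G_j\| .
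\]
For each site $i>\nu m$, define $\Pi_i$ in the same way, with site $i$ in place of site $1$. Including $\Pi_1$, this gives $R\geq M/4$ projections. By symmetry, $\|\Pi_iG_j\|=\|\Pi_1G_j\|$.

Apply Lemma \ref{l:overlap} with $E'=V^{\otimes X'}$ and $E''=V^{\otimes X''}$. Both spaces have dimension at most $n^{r-1}\leq\delta M$, unless $X$ has length $r+1$ and one of them is $V$. That happens only in case (b). In that case $G_j$ lies in the sum of the isotypic components with at most $\delta M$ columns, and we restrict all operators to this permutation invariant subspace. On it, the diagrams of any set of factors $V$ have at most $\delta M$ columns and at most $n\leq\delta M$ rows.

In all cases we get $\|\Pi_i\Pi_{i'}\|\leq4\delta$ for $i\neq i'$. The norm of $\sum\Pi_i$ equals that of the block matrix $(\Pi_i\Pi_{i'})$, so it is at most $1+4\delta R$. Hence $\|\Pi_1G_j\|^2\leq(1/R+4\delta)\|G_j\|^2$, and $\Phi(h)\to0$.
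\end{proof}

\subsection{Counting}

Let $u$ stand for $\emptyset$ or for a unit vector of $V$. We regard $Q$ as a subspace of $V^{\otimes r}$. By construction $\ell_u^*$ takes values in $\Lambda^2Q$. So $\ell_u^{[M]}$ takes values in $\Lambda^MQ\otimes\Lambda^MQ$, and exchanging these two factors changes it at most by a sign.

\begin{proposition}\label{p:large}
There is a constant $c\in(0,1)$ with the following property. Let $n^{r-1}\leq cN$ and $M=\lceil cN\rceil$. For every Hilbert space $\cK$ and every $F\in B_N\otimes\cK$, there is $u$ such that $\|\ell_u^{[M]}F\|\geq c^N\|F\|$.
\end{proposition}

\begin{proof}
Call a vector \emph{large} if its norm is at least $c^N\|F\|$. Call an expression $\ell$ in two clusters \emph{good} if $\ell^{[M]}F$ is large for some $M\geq cN$. We allow the constant $c$ to decrease finitely many times, and we take $n^{r-1}/N$ small in terms of all the constants that appear. It suffices to find a good $\ell_u$, because $\|\ell_u^{[M+1]}F\|\leq C\|\ell_u^{[M]}F\|$.

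For some $j\in\{2r,s\}$, projecting the first $\lceil N/2\rceil$ sites of $F$ onto $V^{\otimes j}$ gives a large vector. By \eqref{e:nil} and Lemma \ref{l:column}, the letters of $\ell=[x_1,\dots,x_j]$ can be divided into two lists $X_1,X_2$ so that $\ell$ is good, say with exponent $M$. Since $M>n^{r-1}$, both lists have length at least $r$. We may assume that $X_1$ has length $r$.

Suppose that $X_2$ has length $r+1$. Then $\ell$ is null by Proposition \ref{p:null}(i). Apply Proposition \ref{p:small}(b) with a sufficiently small constant $\eta$. As $\ell^{[M]}$ is equivariant, the vector $\ell^{[M]}F\in V^{\otimes sM}\otimes B_{N-M}\otimes\cK$ has a large component on the diagrams of $V^{\otimes sM}$ with more than $\delta M$ columns. By Lemma \ref{l:sym}, it remains large after symmetrizing some $\lceil\delta M\rceil$ of the factors $V$. At least $M'=\lceil\delta M/s\rceil$ of them correspond to one letter $x$. So $\ell^{[M]}F$ remains large after symmetrizing the first $M'$ copies of $x$.

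The other letters of the cluster of $x$ are then skew over these $M'>n^{r-1}$ copies, which forces $x\in X_2$. So this symmetrizer commutes with the antisymmetrizers of $X_1$, and the antisymmetrizer of $X_2$ is redundant. It follows that $\ell^{[M']}F$ also remains large after symmetrizing the copies of $x$.

The average over unit vectors $y$ of the projection onto $y^{\otimes M'}$ is the symmetrizer divided by $\dim S^{M'}V\leq4^N$. So for some $y$, replacing $x$ by $y$ in $\ell$ gives a good expression.

In either case we now have a good $\ell\in\cL_u(X_1,X_2)$ with both lengths equal to $r$. Up to the value of $y$, it belongs to a finite list. By Proposition \ref{p:null}(ii), $\ell$ is a sum of boundedly many terms, each null or a multiple of a reordering of $\ell_u$. Expand $(\ell^*)^{\otimes M}$ accordingly. One of the resulting antisymmetrized products gives a large vector, and some term occurs at least $M/C$ times in it. Dropping the other factors shows that this term is good. By Proposition \ref{p:small}(a) it is not null. Reorderings do not change norms, so $\ell_u$ is good.
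\end{proof}

\begin{proof}[Proof of Proposition \ref{p:B}]
By \eqref{e:layers}, we only need to consider $N\leq C_0D$.

\emph{Step 1: a first bound.} The vector $\ell_y^{[M]}F$ is a homogeneous polynomial of degree $M$ in $\bar y$. Hence Proposition \ref{p:large} gives
\[
\dim B_N\leq(M+1)^n\binom DM^2\dim B_{N-M},\qquad M=\lceil cN\rceil .
\]
We iterate this $O(\log n)$ times, until the index is $O(n^{r-1})$. Since $\log\binom DM\leq2\sqrt{MD}$ and the indices decrease geometrically,
\begin{equation}\label{e:crude}
\log_2\dim B_N\leq C\sqrt{ND}+o(D).
\end{equation}

\emph{Step 2: products of minors.} Fix a small $\eps>0$, and fix $q\geq2$ with $(1-c)^qC_0\leq\eps$. Below, $O(\cdot)$ and $o(\cdot)$ may depend on $\eps$, but are uniform in all other choices. Let $\eps D\leq N\leq C_0D$. Set $N_0=N$, $M_i=\lceil cN_{i-1}\rceil$ and $N_i=N_{i-1}-M_i$. Then $N_q\leq\eps D$, and $M_1,\dots,M_q$ have order $D$.

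Let $F\in B_N$ be a unit vector. By Proposition \ref{p:large} there are $u_1,\dots,u_q$ such that
\[
G:=\big(\ell_{u_1}^{[M_1]}\otimes\dots\otimes\ell_{u_q}^{[M_q]}\big)F\in\bigotimes_{i=1}^q\big(\Lambda^{M_i}Q\otimes\Lambda^{M_i}Q\big)\otimes B_{N_q}
\]
has norm at least $e^{-O(D)}$. This tensor has $T:=2(N-N_q)$ factors $Q$. We claim that, for every transposition $\tau$ of these factors,
\begin{equation}\label{e:skew}
\|(1+\tau)G\|=o(\|G\|).
\end{equation}

\emph{Step 3: proof of \eqref{e:skew}.} Let $(e_a)$ be any orthonormal basis of $Q$, and let $e_I$ denote the normalized exterior products. The adjoint of $\ell_u^{[M]}$ sends $e_I\otimes e_J$ to the minor
\[
\Delta_u(I,J):=\det\big(\ell_u(e_a,e_b)\big)_{a\in I,\,b\in J}\in B_M .
\]
So $\|\Delta_u(I,J)\|\leq C^M$, and the coefficient of $G$ at $\bigotimes_ie_{I_i}\otimes e_{J_i}$ has norm at most $\|\prod_i\Delta_{u_i}(I_i,J_i)\|$.

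For sets $I,I',J$ of size $m$, the adjoint of $z_{u,u'}^{[m]}$ sends $e_I\otimes e_J\otimes e_{I'}\otimes e_J$ to $(m+1)\Delta_u(I,J)\Delta_{u'}(I',J)$. To see this, expand the $m$-th power of $z_{u,u'}$. There are $\binom mj$ terms that exchange $j$ factors between the two copies of $e_J$. Since $B$ is commutative and $e_I,e_{I'}$ are skew, we may antisymmetrize both copies again afterwards. This yields $\binom mj^{-1}e_J\otimes e_J$.

By Propositions \ref{p:null}(iii) and \ref{p:small}(a), for fixed $\gamma,\eta>0$ and large $n$ we therefore have
\[
\|\Delta_u(I,J)\Delta_{u'}(I',J)\|\leq\eta^m,\qquad m=\lceil\gamma D\rceil .
\]
If $|J_1\cap J_2|\geq\gamma D$, expand the first two minors along $m$ common columns by Laplace's rule. The corresponding coefficient of $G$ then has norm at most $e^{O(D)}\eta^m$. There are at most $4^{qD}$ coefficients, and $\eta$ is arbitrary. So the part of $G$ where $|J_1\cap J_2|\geq\gamma D$ has norm $o(\|G\|)$, for each fixed $\gamma$.

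Choose one factor $Q$ in each of the two exterior powers indexed by $J_1$ and $J_2$, and let $\tau$ exchange them. Let $\Pi$ project these two factors onto the span of the $e_a\otimes e_a$. Then $\langle\Pi G,G\rangle$ is the sum of the squared norms of the coefficients of $G$, weighted by $|J_1\cap J_2|/(M_1M_2)$. Hence it is $o(\|G\|^2/D)$, uniformly in the basis. The average of $\Pi$ over all orthonormal bases is $(1+\tau)/(D+1)$. This proves \eqref{e:skew} for $\tau$.

Rows and columns of the minors play the same role. So \eqref{e:skew} holds whenever the two factors belong to different indices $i$. Any other transposition is a product of three of these, and \eqref{e:skew} follows by the triangle inequality.

\emph{Step 4: conclusion.} Summing \eqref{e:skew} over all $\tau$, we find a diagram $\lambda$ with $T$ boxes on which $G$ has a nonzero component and for which $c(\lambda)\leq-(1-o(1))\binom T2$. A diagram with $T$ boxes and $l$ rows has $c(\lambda)\geq-T(l-1)/2$. So $\lambda$ has at least $T-b$ rows, where $b=o(D)$ is an integer independent of $F$.

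By Lemma \ref{l:sym}, the antisymmetrizer of some $T-b$ factors does not kill $G$. We may assume that the omitted factors come last in each of the $2q$ exterior powers. Collect these antisymmetrizations for all ways of distributing the $b$ omitted factors and for all $u_1,\dots,u_q$. We obtain an injective linear map
\[
B_N\longrightarrow\mathcal Y\otimes\Lambda^{T-b}Q\otimes\Lambda^b\big(Q^{\oplus2q}\big)\otimes B_{N_q}.
\]
Here $\mathcal Y$ records the dependence on the $u_i$, and has dimension at most $(N+1)^{qn}=e^{o(D)}$.

If $B_N\neq0$ then $T-b\leq D$, and so $N\leq(\frac12+\eps+o(1))D$. Moreover, by \eqref{e:crude},
\[
\log_2\dim B_N\leq\big(1+C\sqrt\eps+o(1)\big)D .
\]
By \eqref{e:crude} again, this also holds for $N<\eps D$. We sum over $N$ and let $\eps\to0$. This proves Proposition \ref{p:B} and completes the proof of Theorem \ref{t:main}.
\end{proof}

\section{Appendix about polynomials and tensors}\label{s:app}

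The facts collected here do not involve Carnot algebras. The first is a form of the classical Dedekind--Mertens lemma.

\begin{lemma}\label{l:DM}
Let $R$ be a commutative ring. Let $\psi$ be a polynomial with coefficients in an $R$-module, and let $P$ be a set of polynomials with coefficients in $R$, all in several variables. Assume that together they involve at most $d$ monomials, and that $\rho\psi=0$ for all $\rho\in P$. If $\cJ$ is the ideal generated by the coefficients of the elements of $P$, then $\cJ^{d^d}$ kills the coefficients of $\psi$.
\end{lemma}

\begin{proof}
List the monomials as $m_1>\dots>m_d$ in a monomial order. Let $\cJ_j$ be the ideal generated by the first $j$ coefficients of all $\rho\in P$. Let $E_i$ be the module generated by the first $i$ coefficients of $\psi$. The coefficient of $m_jm_i$ in $\rho\psi$ shows that $\cJ_jE_i\subset\cJ_{j-1}E_d+E_{i-1}$. Hence $\cJ_j^dE_d\subset\cJ_{j-1}E_d$, and we conclude by induction on $j$.
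\end{proof}

We use the following standard facts on the symmetric group $\mathfrak S_N$, see \cite{Mac,OV}. The \emph{content} of the box in row $i$ and column $j$ is $j-i$, and $c(\lambda)$ is the sum of the contents of $\lambda$. The sum of all transpositions acts on the irreducible representation $\lambda$ as $c(\lambda)$. Consider the Jucys--Murphy element $\sum_{i\leq N}(i,N+1)$ in a representation of $\mathfrak S_{N+1}$. Its eigenvalues on the $\lambda$-isotypic component for $\mathfrak S_N$ are contents of boxes that can be added to $\lambda$. On a tensor power $E^{\otimes N}$, the isotypic components for $\mathfrak S_N$ and $GL(E)$ coincide. Symmetrizers and antisymmetrizers are always normalized to be orthogonal projections.

\begin{lemma}\label{l:sym}
Let $G$ be a vector in a unitary representation of $\mathfrak S_N$, and let $G'$ be its component on the diagrams with at least $M$ rows. Then the antisymmetrizer $P$ of some set of $M$ indices satisfies $\|PG\|^2\geq2^{-N}\|G'\|^2$. The same holds for columns and symmetrizers.
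\end{lemma}

\begin{proof}
The average of $P$ over all sets of $M$ indices is central. It acts on $\lambda$ as $f^{\lambda/(1^M)}/f^\lambda$, where $f$ counts standard tableaux. Let $\mu$ be $\lambda$ without its first column. Then $f^\lambda\leq2^Nf^\mu$, and $f^{\lambda/(1^M)}\geq f^\mu$ if $\lambda$ has at least $M$ rows. The second statement follows by transposition.
\end{proof}

For $S\subset\{1,\dots,j\}$, let $\Alt^S_M$ be the operator on $(V^{\otimes j})^{\otimes N}$ that antisymmetrizes the factors $V^{\otimes S}$ of the first $M$ sites $V^{\otimes j}$.

\begin{lemma}\label{l:column}
Given $j\geq1$ and $k\geq2$, there is $c=c(j,k)>0$ with the following property. Let $N\geq1/c$, $M=\lceil cN\rceil$, and $F\in S^N(V^{\otimes j})\otimes\cK$, where $\cK$ is a Hilbert space. Assume that the contraction of $F$ with $(x_1\otimes\dots\otimes x_j)^{\otimes k}$ vanishes for all $x_1,\dots,x_j\in V$. Then $\|\Alt^S_MF\|\geq c^N\|F\|$ for some $S$. In particular, if $F\neq0$ then $M\leq n^{\lfloor j/2\rfloor}$.
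\end{lemma}

\begin{proof}
Let $P_m$ be the projection that symmetrizes, for each $i\leq j$ separately, the $i$-th factors of the first $m$ sites. Then $P_1F=F$, and $P_kF=0$ by assumption. Put $\eta:=\frac12k^{-j}$. Let $m<k$ be the least positive integer with $\|P_{m+1}F\|^2\leq\eta\|P_mF\|^2$. Then $G:=P_mF$ satisfies $\|G\|^2\geq\eta^k\|F\|^2$.

Let $\tau^S_i$ exchange the factors $V^{\otimes S}$ of the sites $m$ and $i$. The coset decomposition of $\mathfrak S_{m+1}$ gives
\[
(m+1)^j\,\|P_{m+1}F\|^2=\|G\|^2+\sum_{S\neq\emptyset}m^{|S|}\langle\tau^S_{m+1}G,G\rangle .
\]
The left side is at most $\frac12\|G\|^2$. Hence $\langle\tau^S_{m+1}G,G\rangle\leq-\eta\|G\|^2$ for some $S$. As $G$ is symmetric in the last $N':=N-m$ sites, the Jucys--Murphy operator $J:=\sum_{i>m}\tau^S_i$ satisfies $\langle JG,G\rangle\leq-\eta N'\|G\|^2$.

Let $\mathfrak S_{N'}$ permute the factors $V^{\otimes S}$ of these sites, and let $R$ project onto its diagrams with at least $\eta N'/2$ rows. Then $R$ commutes with $J$ and $P_m$. We have $J\geq-N'$ everywhere, and $J\geq-\eta N'/2$ on $\ker R$. Therefore
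\[
\|RF\|^2\geq\|RG\|^2\geq\tfrac\eta2\|G\|^2\geq\tfrac12\eta^{k+1}\|F\|^2 .
\]
The first claim follows from Lemma \ref{l:sym} and the symmetry of $F$. By this symmetry, $\Alt^S_MF$ is also skew in the $M$ complementary factors. So it vanishes unless $M\leq n^{|S|}$ and $M\leq n^{j-|S|}$.
\end{proof}

\begin{lemma}\label{l:overlap}
Consider a tensor product containing $j+2$ factors $E'$ and $j+1$ factors $E''$. Let $\cK$ be a subspace invariant under the permutations of each kind of factor. Let $\Pi$ antisymmetrize the first $j+1$ pairs $E'\otimes E''$, and let $\Pi':=\tau\Pi\tau$, where $\tau$ exchanges the last two factors $E'$. Assume either that $\dim E',\dim E''\leq d$, or that for one of the two kinds of factor all diagrams occurring in $\cK$ have at most $d$ rows and $d$ columns. Then $\|\Pi\Pi'\|\leq d/(j+1)$ on $\cK$.
\end{lemma}

\begin{proof}
We have $\|\Pi\Pi'\|=\|\Pi\tau\Pi\|$. Averaging over the permutations of the $j+1$ pairs gives $\Pi\tau\Pi=\Pi J\Pi/(j+1)$, where $J$ is the Jucys--Murphy operator of the factors $E'$. On the range of $\Pi$, the diagram of the first $j+1$ factors $E'$ is the transpose of the diagram of the factors $E''$. Under either assumption it thus has at most $d$ rows and $d$ columns. So any box added to it has content between $-d$ and $d$.
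\end{proof}

\end{document}
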